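# A short proof and a correction of the limit theorem for the isotonic estimator in Wicksell's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gili, Jongbloed and van der Vaart state that the isotonic estimator in Wicksell's problem is asymptotically normal with an adaptive variance, and that it converges at rate $\sqrt n$ when the distribution function is locally constant. Both claims are false as stated, because the estimator is normalised by its value at the boundary point $0$. We find the true limit, which is skew-normal, under weaker hypotheses. We also show that a data-driven change of the normalising constant gives exactly the claimed normal law, and the claimed $\sqrt n$ rate. The proof is short: one application of Hölder's inequality replaces the entropy bounds, peeling and argmax arguments of the original.

## 1. Introduction

### 1.1 Setting

Let $F$ be a distribution function with $F(0)=0$ and $m=\int\sqrt v\,dF(v)<\infty$. We observe independent copies $Z_1,\dots,Z_n$ of a variable $Z$ with distribution function $G$ and density
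$$g(z)=\frac1{2m}\int (v-z)_+^{-1/2}\,dF(v),\qquad z\ge0 .$$
A negative power of $y_+$ is read as $0$ when $y\le0$. By Fubini's theorem, for $t\ge0$,
$$1-G(t)=\frac1m\int\sqrt{(v-t)_+}\,dF(v),\qquad V(t):=E(Z-t)_+^{-1/2}=\frac{\pi}{2m}\bigl(1-F(t)\bigr).\tag{1}$$

The naive estimator of $V$ is $V_n(t)=n^{-1}\sum_i(Z_i-t)_+^{-1/2}$. Put $U_n(t)=\int_0^tV_n$ and $U(t)=\int_0^tV$. Let $\hat V_n$ be the right derivative of the least concave majorant of $U_n$ on $[0,\infty)$. The isotonic estimator of $F$ is
$$\hat F_n(x)=1-\hat V_n(x)/\hat V_n(0).$$
Write $f[s,t]=(t-s)^{-1}\int_s^tf$. The standard min–max formula for the slope of a concave majorant (see [8]) is
$$\hat V_n(p)=\inf_{0\le s\le p}\ \sup_{t>p}\ V_n[s,t].\tag{2}$$
Throughout, $x>0$ is fixed and $\rho_n=\sqrt{n/\log n}$.

### 1.2 Previous results

Groeneboom and Jongbloed [6] introduced $\hat V_n$. For smooth $F$ with $F'(x)>0$, they showed that $\rho_n(V_n(x)-V(x))$ and $\rho_n(\hat V_n(x)-V(x))$ have centred normal limits, with variances $g(x)$ and $g(x)/2$. The shortest proof of the second fact that I know is by Wang and Woodroofe [10]. It uses a local Kiefer–Wolfowitz theorem, and requires $x>0$ and a continuous positive derivative of $F$ near $x$. Sen and Woodroofe [9] treat triangular arrays. Golubev and Levit [5] found the efficient variance over Hölder classes.

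The most general statement is the main theorem of Gili, Jongbloed and van der Vaart [3, Theorem 1]. It assumes $\int v^{3/2}dF(v)<\infty$ and has two cases.

**Case (a).** Assume $g(x)<\infty$ and, for $p\in\{0,x\}$,
$$H_p(\delta):=\int_0^1\bigl(F(p+u\delta)-F(p)\bigr)du\sim c_p\operatorname{sgn}(\delta)|\delta|^{\gamma_p}\qquad(\delta\to0),$$
with $c_p>0$ and $\gamma_p>1/2$. At $p=0$ the limit is from the right. Put $\theta_p=1/(2\gamma_p)$. The claim is that $\rho_n(\hat F_n(x)-F(x))\Rightarrow N(0,\sigma^2)$, where
$$\sigma^2=\frac{4m^2}{\pi^2}\Bigl(\theta_x\,g(x)+(1-F(x))^2\,\theta_0\,g(0)\Bigr).\tag{3}$$

**Case (b).** Assume that $F$ is constant near $0$ and near $x$, and that the closures $K_0=[0,b]$ and $K_x$ of the maximal intervals of constancy are compact and disjoint. Let $W$ be the centred continuous Gaussian process with the covariance of $t\mapsto2\sqrt Z-2\sqrt{(Z-t)_+}$. (The factor $2$ is omitted in [3] and restored in [4].) Let $L_p$ be the right derivative at $p$ of the least concave majorant of $W$ on $K_p$. Equivalently, $L_p\le a$ if and only if the first maximiser of $W(s)-as$ on $K_p$ is at most $p$. The claim is that $\hat F_n(x)$ converges at rate $\sqrt n$, with limit $\frac{2m}\pi\bigl(L_x+(1-F(x))L_0\bigr)$.

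### 1.3 Why the statement must be corrected

By (2),
$$\hat V_n(0)=\sup_{t>0}V_n[0,t]\ \ge\ V_n(0).$$
Take $F$ standard exponential, so that $g(z)=e^{-z}$ and $\gamma_0=1$. Then $\rho_n(V_n(0)-V(0))\Rightarrow N(0,1)$ by [10, Theorem 3.1]. The larger variable $\rho_n(\hat V_n(0)-V(0))$ therefore cannot converge to $N(0,1/2)$, which has a lighter right tail. Yet this is what [3, Theorem 3] asserts, and the main theorem is deduced from it.

The gap is in the last step of that proof, which passes from $T_n\Rightarrow T$ to $P(T_n\le0)\to P(T\le0)$ for rescaled maximisers $T_n$. At the boundary, $T$ has an atom at $0$. I have not seen this noted before.

### 1.4 Results

Say that $F$ has *index* $\gamma\in(1/2,\infty]$ at $p\ge0$ if
$$\frac{\log|F(v)-F(p)|}{\log|v-p|}\to\gamma\qquad(v\to p,\ v\ge0),\tag{4}$$
where $\log0=-\infty$. Put $\theta_p=1/(2\gamma)\in[0,1)$. In case (a) the index at $p$ is $\gamma_p$, because monotonicity gives
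$$|H_p(\delta)|\le|F(p+\delta)-F(p)|\le2|H_p(2\delta)|.$$
In case (b) both indices are $\infty$. None of our results needs $\int v^{3/2}dF<\infty$, and $g(x)<\infty$ is automatic.

**Theorem A (the true limit).** *Suppose $F$ has indices in $(1/2,\infty]$ at $0$ and at $x$. Then, for independent standard Brownian motions $B^x$ and $B^0$,*
$$\rho_n\bigl(\hat V_n(x)-V(x),\ \hat V_n(0)-V(0)\bigr)\Rightarrow\Bigl(\sqrt{g(x)}\,B^x(\theta_x),\ \sqrt{g(0)}\max_{\theta_0\le u\le1}B^0(u)\Bigr).$$
*Each coordinate requires the hypothesis only at its own point. Consequently, for independent standard normal $N,N'$ and $\sigma$ as in (3),*
$$\rho_n\bigl(\hat F_n(x)-F(x)\bigr)\Rightarrow\sigma N+\nu|N'|,\qquad \nu=\frac{2m}\pi(1-F(x))\sqrt{(1-\theta_0)g(0)} .$$

In cases (a) and (b) we have $F(x)<1$ and $g(0)>0$, so $\nu>0$. Thus claim (a) fails for **every** $F$ satisfying its hypotheses. In case (b), $\sigma=0$, and so $\sqrt n(\hat F_n(x)-F(x))\to+\infty$ in probability.

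To obtain the intended theorem we change only the denominator. For $n\ge2$ put $\lambda_n=n^{-1/2}\log n\in(0,1)$. Let $q_n$ be the largest $t$ with
$$V_n[0,t]=(1-\lambda_n)\hat V_n(0).$$
It exists because $V_n[0,t]$ is continuous in $t$, has supremum $\hat V_n(0)$, and tends to $0$ at infinity. Define
$$\tau_n=\tfrac12\,q_n^{\,1+1/\sqrt{\log n}},\qquad \tilde F_n(x)=\Bigl(1-\frac{\hat V_n(x)}{V_n[0,\tau_n]}\Bigr)_+ .$$
This is a distribution function. It uses no knowledge of the indices or of which case holds.

**Theorem B (the repaired theorem).**

*(a) In case (a), $\rho_n(\tilde F_n(x)-F(x))\Rightarrow N(0,\sigma^2)$.*

*(b) In case (b), $\sqrt n(\hat V_n(x)-V(x))\Rightarrow L_x$, and*
$$\sqrt n\bigl(\tilde F_n(x)-F(x)\bigr)\Rightarrow\frac{2m}\pi\Bigl(-L_x+(1-F(x))\frac{W(b/2)}{b/2}\Bigr).$$
*Almost surely, $L_x$ is finite and $L_0=+\infty$.*

So the formula claimed in case (b) holds only in the sense that its limit is $+\infty$. The results on $\hat V_n$ at interior points, [3, Theorems 3 and 4], are correct and are contained in Theorems A and B.

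### 1.5 Method and credit

The new step is Lemma 3. It shows that the random part of $V_n[s,t]$ depends, up to a negligible error, only on the length $t-s$. This holds simultaneously for all intervals containing $p$. On a logarithmic length scale the random part is a Brownian motion, so the limits can be read from (2). No consistency proof, preliminary rate or localisation theorem is needed.

We use Lindeberg's theorem and Kolmogorov's tightness criterion [2]: continuous processes $X_n$ are tight in $C[0,1]$ if $X_n(0)$ is tight and $E|X_n(v)-X_n(u)|^4\le C|v-u|^2$. Theorem B(b) also uses Donsker's theorem for the empirical distribution function.

The scale $n^{-1/(2\gamma)}$ comes from [5]. Bounding the slope by difference quotients is used in [10], and the integration by parts (8) in [9]. The convergence of majorants in Section 4 follows the idea of [1]. For the Grenander estimator, overshoot at $0$ was found in [11], and the remedy of moving away from the boundary is studied in [7].

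## 2. Three lemmas

Fix $p\ge0$ at which $F$ has index $\gamma$. Constants $C$ may depend on $F$ and $p$. Let $G_n$ be the empirical distribution function, and put
$$\beta_n=\sqrt n(G_n-G),\qquad \alpha_n(y)=\beta_n(p+y)-\beta_n(p),\qquad \mu(y)=G(p+y)-G(p).$$
Write $Ef=Ef(Z)$ and $\mathbb G_nf=n^{-1/2}\sum_i(f(Z_i)-Ef)$. Expanding the fourth power gives, for bounded $f\ge0$,
$$E(\mathbb G_nf)^4\le3(Ef^2)^2+n^{-1}\|f\|_\infty^2\,Ef^2.\tag{5}$$

**Lemma 1.** *We have $|\mu(y)|\le C|y|$ for all real $y$, and $\mu(y)/y\to g(p)<\infty$ as $y\downarrow0$.*

*Proof.* By (4), the $F$-mass within distance $r$ of $p$ is $O(r^{\gamma'})$ for some $\gamma'>1/2$. Summing over dyadic $r$ gives $\int|v-p|^{-1/2}dF(v)<\infty$. For $y\ge-p$, (1) gives
$$\frac{\mu(y)}y=\frac1m\int\frac{\sqrt{(v-p)_+}-\sqrt{(v-p-y)_+}}{y}\,dF(v).$$
The integrand is bounded by $|v-p|^{-1/2}$, since $|\sqrt{a_+}-\sqrt{a'_+}|\le|a-a'|/\sqrt{|a|}$. This gives the bound, and dominated convergence gives the limit. For $y<-p$, use $\mu(y)=\mu(-p)$. ∎

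For $r>0$ and $0\le u\le1$ define
$$f_r(z)=\frac{1\{z>p\}}{\sqrt{\max(z-p,r)}}=\frac12\int_r^\infty1\{p<z\le p+y\}\,y^{-3/2}dy,\qquad B_n^p(u)=\frac{\mathbb G_nf_{n^{-u}}}{\sqrt{\log n}} .$$
By Fubini's theorem,
$$\mathbb G_nf_r=\frac12\int_r^\infty\alpha_n(y)\,y^{-3/2}dy.\tag{6}$$

**Lemma 2.** *$B_n^p\Rightarrow\sqrt{g(p)}\,B^p$ in $C[0,1]$, where $B^p$ is a standard Brownian motion. If (4) holds at both $0$ and $x$, the convergence is joint and the two limits are independent.*

*Proof.* Let $0\le u<v\le1$, $r=n^{-v}$, $r'=n^{-u}$ and $f=f_r-f_{r'}\ge0$. Square the integral formula for $f$, take expectations, and substitute $y=n^{-w}$:
$$Ef^2=\int_r^{r'}\frac{\mu(y)}{y^2}\Bigl(1-\sqrt{y/r'}\Bigr)dy=\log n\int_u^v\frac{\mu(n^{-w})}{n^{-w}}\bigl(1-n^{-(w-u)/2}\bigr)dw .\tag{7}$$
By Lemma 1, $Ef^2/\log n$ is at most $C(v-u)$ and tends to $g(p)(v-u)$. Also
$$\|f\|_\infty^2=r^{-1}\bigl(1-\sqrt{r/r'}\bigr)^2\le n\log(r'/r)=n(v-u)\log n.$$
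Hence (5) gives $E(B_n^p(v)-B_n^p(u))^4\le C(v-u)^2$. Since $f_1\le1$, we have $B_n^p(0)\to0$ in $L^2$. Tightness follows.

The means satisfy $0\le Ef_r\le V(0)$, so (7) shows that $B_n^p(v)-B_n^p(u)$ has limiting variance $g(p)(v-u)$. By polarisation, the covariances converge to those of $\sqrt{g(p)}B^p$.

A function $f_r$ based at $0$ is at most $x^{-1/2}$ on $(x,\infty)$. Its product with one based at $x$ therefore has mean at most $x^{-1/2}V(0)$. So the covariances between $B_n^0$ and $B_n^x$ are $O(1/\log n)$.

Finally, $f_{n^{-u}}\le\sqrt n$, so each of the $n$ independent summands of $B_n^p(u)$ is bounded by $(\log n)^{-1/2}$. Lindeberg's theorem gives joint convergence of the finite-dimensional distributions. ∎

Let $u_n(r)$ be the point of $[0,1]$ nearest to $\log(1/r)/\log n$.

**Lemma 3.** *Uniformly over all $0\le s\le p\le t$ with $s<t$,*
$$\rho_n(V_n-V)[s,t]=B_n^p\bigl(u_n(t-s)\bigr)+O_P\bigl((\log n)^{-1/4}\bigr).$$

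*Proof.* Put $\kappa_{s,t}(z)=(z-t)_+^{-1/2}-(z-s)_+^{-1/2}$. It is minus the derivative of $z\mapsto\int_s^t(z-v)_+^{-1/2}dv$, a function that rises from $0$ to $2\sqrt{t-s}$ and then decreases to $0$. Integration by parts gives
$$\sqrt n\int_s^t(V_n-V)=\int\beta_n\,\kappa_{s,t},\qquad\text{where}\quad\int\kappa_{s,t}=0,\quad\int|\kappa_{s,t}|=4\sqrt{t-s}.\tag{8}$$
Since $\int\kappa_{s,t}=0$, we may replace $\beta_n(z)$ by $\alpha_n(z-p)$. Put $r=t-s$ and $a=(t-p)/r\in[0,1]$. Dividing by $r$ and subtracting (6), we get
$$\sqrt n(V_n-V)[s,t]-\mathbb G_nf_r=\int\alpha_n(y)\,r^{-3/2}\psi_a(y/r)\,dy,$$
where
$$\psi_a(w)=(w-a)_+^{-1/2}-(w-a+1)_+^{-1/2}-\tfrac12w^{-3/2}1\{w>1\}.$$
Apply Hölder's inequality and substitute $y=rw$. The length $r$ cancels:
$$\bigl|\sqrt n(V_n-V)[s,t]-\mathbb G_nf_r\bigr|\le\Bigl(\int\frac{\alpha_n(y)^4}{|y|^3}dy\Bigr)^{1/4}\Bigl(\int|\psi_a(w)|^{4/3}|w|\,dw\Bigr)^{3/4}.\tag{9}$$

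The second integral is bounded uniformly in $a\in[0,1]$. Indeed, $\psi_a$ vanishes for $w<-1$, its two singularities have integrable $4/3$ powers, and Taylor's formula gives $|\psi_a(w)|\le Cw^{-5/2}$ for $w\ge2$.

The first integral does not depend on $s$ or $t$, and it is $O_P(\log n)$. To see this, put $\eta=1/(n\log n)$. By (5) and Lemma 1,
$$E\alpha_n(y)^4\le C\min\bigl(1,\ y^2+|y|/n\bigr).$$
So the part over $|y|>\eta$ has mean at most $C\bigl(1+\log(1/\eta)+1/(n\eta)\bigr)=O(\log n)$. With probability at least $1-Cn\eta\to1$, no observation lies within $\eta$ of $p$. On that event $|\alpha_n(y)|\le C\sqrt n|y|$ for $|y|\le\eta$, and the remaining part is at most $Cn^2\eta^2\to0$.

By (6), replacing $r$ by the nearest point of $[1/n,1]$ changes $\mathbb G_nf_r$ by at most
$$\int_{(0,1/n)\cup(1,\infty)}|\alpha_n(y)|\,y^{-3/2}dy.$$
This has bounded mean, since $E|\alpha_n(y)|\le\min(C\sqrt n\,y,\,1)$ for $y>0$. Dividing (9) by $\sqrt{\log n}$ now gives the lemma. ∎

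## 3. Proof of Theorem A

Fix $p\in\{0,x\}$. Write $\theta=\theta_p$, $B_n=B_n^p$ and $\Delta_n=\rho_n(\hat V_n(p)-V(p))$. By (2) and Lemma 3,
$$\Delta_n=\inf_{0\le s\le p}\ \sup_{t>p}\ \bigl\{B_n(u_n(t-s))+d_n(s,t)\bigr\}+o_P(1),\tag{10}$$
where $d_n(s,t)=\rho_n(V[s,t]-V(p))$ is deterministic.

Fix a small $\varepsilon>0$, and put $h=n^{-\theta-\varepsilon}$ and $h'=n^{-\theta+\varepsilon}$. We have $\gamma(\theta+\varepsilon)>1/2$, and $\gamma(\theta-\varepsilon)<1/2$ if $\theta>0$. So (1), (4) and monotonicity give, with $v\ge0$,
$$\rho_n\sup_{|v-p|\le h}|V(v)-V(p)|\to0,\qquad \rho_n\inf_{|v-p|\ge h'/4}|V(v)-V(p)|\to\infty\ \text{ if }\theta>0.$$

*Upper bound.* Take $s=(p-h)_+$ in (10). Since $V$ is nonincreasing, $d_n(s,t)\le o(1)$ uniformly in $t>p$.

Suppose $\theta>0$ and $t-s>h'$. For large $n$, at least half of $[s,t]$ lies to the right of $p+h'/4$. Hence $d_n(s,t)\to-\infty$ uniformly over these $t$. Since $\|B_n\|_\infty=O_P(1)$, they can be discarded.

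The remaining intervals have $u_n(t-s)\ge\theta-\varepsilon$, which is automatic if $\theta=0$. If $p>0$, they also have length at least $h$, so $u_n(t-s)\le\theta+\varepsilon$.

*Lower bound.* If $p>0$, take $t=p+h$. By the symmetric argument, $d_n(s,t)\ge-o(1)$ uniformly in $s$, and if $\theta>0$ then $d_n(s,t)\to+\infty$ uniformly over $t-s>h'$. If $p=0$, restrict the supremum to $t\le h$. There $d_n(0,t)=o(1)$ uniformly, and $u_n(t)$ takes every value in $[\theta+\varepsilon,1]$.

Thus, up to $o_P(1)$ terms and with $u\in[0,1]$,
$$\min_{|u-\theta|\le\varepsilon}B_n(u)\le\Delta_n\le\max_{|u-\theta|\le\varepsilon}B_n(u)\qquad(p>0),$$
$$\max_{u\ge\theta+\varepsilon}B_n(u)\le\Delta_n\le\max_{u\ge\theta-\varepsilon}B_n(u)\qquad(p=0).$$
Since $B_n$ is tight in $C[0,1]$ and $\varepsilon$ is arbitrary,
$$\begin{aligned}\rho_n(\hat V_n(x)-V(x))&=B_n^x(\theta_x)+o_P(1),\\ \rho_n(\hat V_n(0)-V(0))&=\max_{\theta_0\le u\le1}B_n^0(u)+o_P(1).\end{aligned}\tag{11}$$
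Lemma 2 gives the first assertion.

For any $D>0$, (1) gives the identity
$$1-\frac{\hat V_n(x)}D-F(x)=\frac{(1-F(x))(D-V(0))-(\hat V_n(x)-V(x))}{D}.\tag{12}$$
Take $D=\hat V_n(0)$, which tends to $\pi/(2m)$ in probability. By independence of increments and the reflection principle, $\max_{[\theta_0,1]}B^0-B^0(\theta_0)$ is independent of $B^0(\theta_0)$ and distributed as $\sqrt{1-\theta_0}\,|N'|$. This term contributes $\nu|N'|$. The terms $B^0(\theta_0)$ and $B^x(\theta_x)$ together contribute $\sigma N$. ∎

## 4. Proof of Theorem B

Note that $V[0,t]=V(0)(1-H_0(t))$, and that $H_0$ is nondecreasing. By Lemmas 2 and 3,
$$\sup_{t>0}\bigl|V_n[0,t]-V[0,t]\bigr|=O_P(1/\rho_n)=o_P(\lambda_n).$$
In particular $\hat V_n(0)=V(0)+o_P(\lambda_n)$. The equation defining $q_n$ therefore gives
$$H_0(q_n)/\lambda_n\to1\quad\text{in probability}.\tag{13}$$

### Case (a)

Here $H_0>0$ on $(0,\infty)$. So (13) gives $q_n\to0$, and then $c_0q_n^{\gamma_0}/\lambda_n\to1$, in probability. It follows that $u_n(\tau_n)\to\theta_0$ in probability, and that
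$$\rho_nH_0(\tau_n)=O_P\Bigl(\rho_n\lambda_n^{1+1/\sqrt{\log n}}\Bigr)=O_P\Bigl(\sqrt{\log n}\;e^{-\frac12\sqrt{\log n}}\Bigr)=o_P(1).$$
Lemma 3 is uniform, so it applies to the random interval $[0,\tau_n]$. With the tightness of $B_n^0$, it gives
$$\rho_n\bigl(V_n[0,\tau_n]-V(0)\bigr)=B_n^0(\theta_0)+o_P(1).$$
Now use (12) with $D=V_n[0,\tau_n]$, the first line of (11), and Lemma 2. The limit is $N(0,\sigma^2)$. Since $F(x)>0$, taking the positive part in $\tilde F_n(x)$ has no effect with probability tending to one. ∎

### Case (b)

Here $H_0(t)=0$ exactly when $t\le b$. So (13) gives $q_n\to b$ and $\tau_n\to b/2$ in probability.

By Donsker's theorem and Skorokhod's representation, we may assume that $\|\beta_n-\beta\|_\infty\to0$ almost surely, where $\beta$ is a Brownian bridge composed with $G$. Put $W_n=\sqrt n(U_n-U)$. By (8), $W_n(t)=\int\beta_n\kappa_{0,t}$. Since $\beta$ and $\beta_n$ have the same covariance, we can realise $W$ as $W(t)=\int\beta\,\kappa_{0,t}$. Then
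$$|W_n(t)-W(t)|\le4\sqrt t\,\|\beta_n-\beta\|_\infty,\qquad |W_n(t)|\le4\sqrt t\,\|\beta_n\|_\infty.\tag{14}$$

**Step 1: $W$ has unbounded slopes.** Let $p\in\{0,x\}$ and $\xi_t=(W(p+t)-W(p))/t$. We claim that $\limsup_{t\downarrow0}\xi_t=+\infty$ almost surely.

The centred Gaussian variables $\xi_t$ have the covariances of
$$k_t=t^{-1}\int_p^{p+t}(Z-v)_+^{-1/2}dv.$$
We have $0\le k_t\le2/\sqrt t$ and $Ek_t\le V(0)$. So $\operatorname{Cov}(\xi_s,\xi_t)$ stays bounded as $t\downarrow0$ with $s$ fixed. On the other hand, $g(p)>0$ because $F(p)<1$. Fatou's lemma and Lemma 1 give
$$\liminf_{t\downarrow0}Ek_t^2\ge E(Z-p)_+^{-1}=\int_0^\infty\mu(y)\,y^{-2}dy=\infty.$$
For any $j$, we can therefore choose $t_1>\dots>t_j$ successively so that they are arbitrarily small, the $\xi_{t_i}$ have arbitrarily large variances, and their correlations are arbitrarily close to $0$. Thus
$$P(\xi_t\le c\text{ for all }0<t<\delta)\le2^{-j}$$
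for all $c$, $\delta$ and $j$. This proves the claim. In particular $L_0=\sup_{0<t\le b}W(t)/t=+\infty$.

Let $M$ be the least concave majorant of $W$ on $K_x$. Its right derivative $L_x$ at the interior point $x$ is finite. If $M(x)=W(x)$, then $\xi_t\le L_x$ for all small $t$, which has probability zero. So almost surely $M(x)>W(x)$, and hence $M$ is affine near $x$.

**Step 2: the majorants converge.** The function $R(t)=\int_x^t(V(v)-V(x))\,dv$ is concave, zero on $K_x$ and negative elsewhere. Let $M_n$ be the least concave majorant of $W_n+\sqrt nR$ on $[0,\infty)$. Since
$$W_n(t)+\sqrt nR(t)=\sqrt n\bigl(U_n(t)-U(x)-V(x)(t-x)\bigr),$$
the right derivative of $M_n$ at $x$ is $\sqrt n(\hat V_n(x)-V(x))$.

On $K_x$ we have $M_n\ge M-\sup_{K_x}|W_n-W|$, so $\liminf M_n\ge M$.

Conversely, let $A$ be an affine function with $A>W$ on $K_x$. Then $A>W$ on a compact neighbourhood of $K_x$. Outside that neighbourhood, concavity gives $R(t)\le-c(1+t)$ for some $c>0$. By (14), $A\ge W_n+\sqrt nR$ on all of $[0,\infty)$ for large $n$, and so $A\ge M_n$. Taking the infimum over $A$ gives $\limsup M_n\le M$ on $K_x$.

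**Step 3: conclusion.** When concave functions converge pointwise, their right derivatives converge at every interior point where the limit is differentiable. By Steps 1 and 2,
$$\sqrt n\bigl(\hat V_n(x)-V(x)\bigr)\to L_x\quad\text{almost surely}.$$
With probability tending to one, $\tau_n<b$, and then $\sqrt n(V_n[0,\tau_n]-V(0))=W_n(\tau_n)/\tau_n$. By (14), this tends in probability to $W(b/2)/(b/2)$. Identity (12) completes the proof, since again $F(x)>0$. ∎

## 5. The accompanying lower bound

Theorem 2 of [3] bounds the minimax risk over the balls $\|F^*-F\|_\infty<\delta$ from below by $E\ell(\sigma N)$. As stated, it follows from a stronger and elementary fact.

**Proposition C.** *Let $\ell\ge0$ be even and nondecreasing on $[0,\infty)$. For every $F$, every $\delta>0$ and all estimators $T_n$,*
$$\liminf_{n\to\infty}\ \sup_{\|F^*-F\|_\infty<\delta}E_{F^*}\,\ell\bigl(\rho_n(T_n-F^*(x))\bigr)\ \ge\ \sup\ell .$$

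*Proof.* Fix $0<\varepsilon<\min(\delta,1)$ and an integer $k\ge2$. For $1\le j\le k$ and $t>0$, let
$$F_{j,t}=(1-\varepsilon)F+\varepsilon\Bigl(\tfrac jk1_{[x,\infty)}+\bigl(1-\tfrac jk\bigr)1_{[x+t,\infty)}\Bigr).$$
These distribution functions lie in the ball. The values $a_j=F_{j,t}(x)$ do not depend on $t$ and are spaced $\varepsilon/k$ apart.

Fix $n$ and let $t\downarrow0$. The observation densities converge almost everywhere to one probability density, the same for all $j$. By Scheffé's lemma, the laws of the sample converge in total variation. Under the limit law, one of the $k$ disjoint events $\{|T_n-a_j|<\varepsilon/(2k)\}$ has probability at most $1/k$. So the supremum of the risk is at least $(1-1/k)\,\ell(\rho_n\varepsilon/(2k))$. Let $n\to\infty$ and then $k\to\infty$. ∎

Fixed uniform balls are thus too large to single out $\sigma^2$. The informative efficiency bound is the one along shrinking paths, [3, Theorem 5]. It does not involve $\hat V_n(0)$, and it is neither used nor reproved here. Its variance is the $\sigma^2$ of Theorem B(a).
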